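# Type isomorphisms in linear logic: completeness without additive units, undecidability with them

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the type isomorphisms of propositional linear logic are generated by associativity, commutativity, the unit laws, distributivity, cancellation and the Seely equations. We show that the conjecture is false: ⊤ ⊗ !0 is isomorphic to 0, and type isomorphism is undecidable. We then show that the additive units are the only obstruction. The conjectured equations are complete for all formulas without 0 and ⊤, and for all formulas once 0 and ⊤ are identified. The proof uses a relational semantics in which every sequent carries a residual.

## 1. Introduction

Formulas A and B are *isomorphic*, written A ≅ B, if there are proofs A → B and B → A whose two composites are equal to identities. Let **E** be the following equational theory.

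- **(E1)** ⊗, ⅋, ⊕ and & are associative and commutative.
- **(E2)** A⊗1 = A, A⊗(B⊕C) = (A⊗B)⊕(A⊗C), !(A&B) = !A⊗!B, and their duals.
- **(E3)** A⊕0 = A, A⊗0 = 0, !⊤ = 1, and their duals.

We write **E⁻** for (E1) together with (E2). Formulas equal by (E1) alone are called *AC-equal*.

### Previous results

Isomorphisms were characterized for symmetric monoidal closed categories by Došen and Petrić [5], and for multiplicative linear logic by Balat and Di Cosmo [2]. Laurent [10] solved the polarized fragment, where exponentials occur subject to a polarity discipline. Di Guardia and Laurent [4] solved the multiplicative-additive fragment, including its units.

The introduction of [4] states the conjecture that **E** axiomatizes isomorphism in full linear logic, and presents that work as a step towards it. To my knowledge, even the multiplicative-exponential fragment MELL was open.

### New results

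**Theorem A.** We have ⊤⊗!0 ≅ 0, and this equation does not follow from **E**. Moreover, deciding whether A ≅ 0 is Σ⁰₁-complete, in both classical and intuitionistic propositional linear logic.

**Theorem B.** If A and B contain neither 0 nor ⊤, then A ≅ B if and only if **E⁻** proves A = B. This relation is decidable. For MELL with units, isomorphism is generated by associativity, commutativity and the unit laws of ⊗ and ⅋.

Theorem B covers all the session types of the process calculus in [8]. Corollary 12 gives its intuitionistic counterpart.

Let LL∅ be linear logic with an extra *void rule*, which proves any sequent from no premises and plays the role of a zero morphism.

**Theorem C.** Arbitrary formulas A and B are isomorphic in LL∅ if and only if **E** + (0 = ⊤) proves A = B.

Thus ≅ lies strictly between **E** and **E** + (0 = ⊤). Whether some other finite theory axiomatizes ≅ on all formulas is not decided here.

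### Method and credits

Our semantics resembles a construction of Jaramillo, Frumin and Pérez [8]. Laurent's negative translation [11] adds a *residual* formula to every sequent, and they compute what this does to relational denotations. Their residual has one point. The translation therefore only pads denotations with dummy coordinates, and so preserves and reflects denotational equality.

We also add a residual coordinate to the relational semantics, but we let it carry a set of colours. Erasing the colours gives back the ordinary semantics, which is enough to control the additives and exponentials. The colours supply what the ordinary semantics misses, namely the difference between 1 and ⊥. We use the residual presentation from [8], but none of its theorems.

The colours are a semantic form of the jumps used for ⊥ in proof nets [3, 7]. Normalizing formulas first, so that identities become rigid, follows [2, 4]. Lemma 10 is in the spirit of focusing [1]. The undecidability proof uses counter machines as in [12] and phase semantics as in [9]. The observation that the ⊤-rule can make equality of *proofs* depend on provability is, I believe, due to Di Guardia.

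## 2. Setting

We use the standard one-sided sequent calculus [6], with axioms on arbitrary formulas and implicit exchange. The exponential rules are written weak, contr, der and prom. The first two are called *structural*. A proof f : A → B is a proof of ⊢ A^⊥, B. Composition is written f;g, in diagrammatic order.

Equality of proofs, ≡, is the congruence generated by the following usual equations.

- **(β)** The cut-elimination steps, including the exchange of two cuts.
- **(η)** Expansion of axioms, and equality of any two proofs of a sequent ⊢ ⊤, Γ.
- **(κ)** Commutations of adjacent independent rules, neither of them a promotion.
- **(ρ)** Contraction is associative and commutative with weakening as unit, and both structural rules commute with promotion.

The equations (ρ) are those used to verify the Seely isomorphisms. We use the standard facts that proofs modulo ≡ form a ∗-autonomous category with finite products, that each !A is a comonoid, and that ≅ is a congruence containing **E**. See [13] for background. In LL∅, a cut against the void rule reduces to the void rule.

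Intuitionistic linear logic has the corresponding two-sided equations. Reading A ⊸ B as A^⊥ ⅋ B preserves them.

A formula is **normal** if it contains neither 0 nor ⊤, and no subformula has one of the following forms or their duals:

- A⊗B, where A or B is 1 or a ⊕-formula;
- !(A&B).

A normal formula is **prime** if it is not 1, a ⊗-formula or a ⊕-formula. Thus every normal formula is a ⊕ of one or more *summands*. Each summand is either 1 or a tensor of one or more primes.

**Lemma 1.** Every formula without 0 and ⊤ is **E⁻**-equal to a computable normal formula.

*Proof.* Use structural recursion. By duality it suffices to treat ⊕, ⊗ and !, with normal arguments A and B. The formula A⊕B is normal. For A⊗B, distribute over the summands and delete factors 1. For !A, write A = A₁&…&Aₙ with no Aᵢ a &-formula, and take !A₁⊗…⊗!Aₙ. ∎

## 3. Proof of Theorem A

**Lemma 2.** ⊤⊗!H ≅ 0 if and only if ⊤⊗!H ⊢ 0 is provable.

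*Proof.* The forward direction is immediate. For the converse, put U = ⊤⊗!H and let p : U → 0.

Let δ : U → U⊗!H be induced by contraction, and let t : U → ⊤ be induced by weakening. The comonoid unit law gives

δ ; (t ⊗ id) = id_U.

Since ⊤ is terminal, t equals p followed by the map 0 → ⊤. Hence id_U factors through 0⊗!H ≅ 0. So r;s = id_U for some r : U → 0 and s : 0 → U. By initiality, s;r = id₀. ∎

This argument also works intuitionistically, and in every categorical model of linear logic. By dereliction ⊤⊗!0 ⊢ 0, so ⊤⊗!0 ≅ 0.

**The equation does not follow from E.** Take the chain lo < mid < hi, and interpret the connectives as follows.

- 0 is lo, ⊤ is hi, and 1 and ⊥ are mid.
- ⊕ is max and & is min.
- For ⊗, mid is neutral, lo is absorbing, and hi⊗hi = hi. The operation ⅋ is dual.
- Both ! and ? are constantly mid.

The operations ⊗ and ⅋ are associative, commutative and monotone, so they distribute over max and min. Thus all of **E** holds. But ⊤⊗!0 has value hi.

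**Undecidability.** Isomorphism is recursively enumerable, since one can enumerate proofs and derivations of ≡.

For hardness, consider a deterministic two-counter machine with initial state q₀ and halting state h. Every state q ≠ h has one instruction, of one of two kinds:

- increment counter i and go to q′;
- if counter i is zero go to q″, and otherwise decrement it and go to q′.

Let Acc(q) ⊆ ℕ² be the set of v such that the machine goes from (q,v) to (h,(0,0)). Deciding whether (0,0) ∈ Acc(q₀) is Σ⁰₁-complete [14].

Take an atom for each state, and further atoms a₁, a₂, z₁, z₂, n. Let H be the & of the following clauses:

1. h, n, (aᵢ⊗n) ⊸ n, zᵢ and (a₃₋ᵢ⊗zᵢ) ⊸ zᵢ, for i = 1, 2;
2. ((aᵢ ⊸ q′) & n) ⊸ q, for each increment;
3. (aᵢ⊗q′) ⊸ q and (zᵢ & q″) ⊸ q, for each test;
4. (q₀ & 1) ⊸ 0.

By Lemma 2, it suffices to show that ⊤⊗!H ⊢ 0 exactly when (0,0) ∈ Acc(q₀).

Write aᵛ for the context with v₁ copies of a₁ and v₂ copies of a₂. Clauses 1 give !H, aᵛ ⊢ n for every v, and !H, aᵛ ⊢ zᵢ when vᵢ = 0. Induction on the computation, using the clause h and clauses 2 and 3, gives !H, aᵛ ⊢ q whenever v ∈ Acc(q).

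If (0,0) ∈ Acc(q₀), we obtain !H ⊢ q₀&1. Clause 4 gives !H ⊢ 0, and so ⊤⊗!H ⊢ 0. These derivations are intuitionistic.

Suppose instead that (0,0) ∉ Acc(q₀). Use the phase space ℤ² with pole ℤ² ∖ {(0,0)}. Here A^⊥ = {x : −x ∉ A}, so every subset is a fact, and

- A⊗B = A+B and A ⊸ B = {x : x+A ⊆ B};
- A&B = A∩B and !A = A∩{(0,0)};
- 1 = {(0,0)}, 0 = ∅ and ⊤ = ℤ².

Interpret q by Acc(q), aᵢ by the singleton of the i-th unit vector, n by ℕ², and zᵢ by {v ∈ ℕ² : vᵢ = 0}.

Every clause contains (0,0). For clauses 1–3 this follows directly from the definition of the machine. For clause 4 it holds because q₀&1 is empty. Hence ⊤⊗!H denotes ℤ², which is not contained in ∅. By soundness of phase semantics [6], ⊤⊗!H ⊢ 0 is not provable, even classically. This proves Theorem A. ∎

## 4. Relational semantics with a residual

Until Corollary 12, "proof" means proof in LL∅.

### Points

Fix an infinite set 𝒞 of *colours*, and write 𝓜 for finite multisets. The *web* |A| is defined by:

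- |X| = |X^⊥| = |1| = |⊥| = 𝒞, and |0| = |⊤| = ∅;
- |A⊗B| = |A⅋B| = |A|×|B|;
- |A⊕B| = |A&B| = |A| ⊎ |B|;
- |!A| = |?A| = 𝒞 × 𝓜(|A|).

A *point* a ∈ |A| is a finite tree, and its coloured positions are called *ports*. Ports of type X, X^⊥, 1 or ⊥ are *leaves*. Ports of type !B or ?B are *heads*.

Ports of type X, 1 or !B are *outputs*, and the others are *inputs*. We identify |A^⊥| with |A|, which exchanges inputs and outputs. Let col(a) be the set of colours in a. It is never empty.

Forgetting the colours of heads gives a set |A|°. Forgetting all colours gives the usual relational web ‖A‖, with atoms interpreted as singletons.

If A is normal, these sets are nonempty. In that case ‖A‖ is a singleton exactly when A is *multiplicative*, meaning built from literals, 1, ⊥, ⊗ and ⅋.

### Runs

A proof π of ⊢ Γ denotes a set ⟦π⟧ of *runs* (S; γ). Here γ is a tuple of points, one for each formula of Γ, and S ⊆ 𝒞 is the *residual*.

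| Rule | Runs of the premises | Run of the conclusion |
|---|---|---|
| axiom | none | (col(a); a, a) |
| 1 | none | ({c}; c) |
| ⊥ | (S; γ) | (S; γ, c), with c ∈ S |
| ⊗ | (S; γ, a), (T; δ, b) | (S∪T; γ, δ, (a,b)) |
| cut | (S; γ, a), (T; δ, a) | (S∪T; γ, δ) |
| ⅋ | (S; γ, a, b) | (S; γ, (a,b)) |
| ⊕ᵢ | (S; γ, a) | (S; γ, (i,a)) |
| & | (S; γ, a), from premise i | (S; γ, (i,a)) |
| weak | (S; γ) | (S; γ, (c,[ ])), with c ∈ S |
| der | (S; γ, a) | (S; γ, (c,[a])), with c ∈ S |
| contr | (S; γ, (c′,α), (c″,β)) | (S; γ, (c,α+β)), with c ∈ S |

The ⊤-rule and the void rule have no runs.

For promotion, take any colour c and any k ≥ 0 runs of the premise, called *copies*:

(Sₗ; (cₗⱼ, αₗⱼ)ⱼ, aₗ), for l = 1,…,k.

Here j ranges over the context. The conclusion has the runs

({c} ∪ ⋃ₗ Sₗ; (cⱼ, Σₗ αₗⱼ)ⱼ, (c, [a₁,…,aₖ])),

where cⱼ ∈ {c₁ⱼ,…,cₖⱼ} if k > 0, and cⱼ = c if k = 0.

Two facts follow by induction on proofs.

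- **(R1)** The residual of a run is finite, is nonempty, and contains every colour of γ.
- **(R2)** ⟦π⟧ is closed under recolouring by any function 𝒞 → 𝒞.

Let π° be obtained from ⟦π⟧ by forgetting residuals and head colours. Let ‖π‖ be obtained by forgetting residuals and all colours.

Every derivation in the ordinary relational semantics can be coloured with a single colour. So ‖π‖ is the ordinary relational interpretation. In particular, it is invariant under ≡ and turns cut into relational composition. For the leaf-coloured relations we have the inclusion

cut(f,g)° ⊆ f° ; g°.

**Lemma 3.** Every element of ‖π‖ underlies a run (S; γ) in which the outputs of γ have pairwise distinct colours.

*Proof.* Use induction on π. For an axiom, colour the ports of a distinctly. Each port is an output in exactly one of the two occurrences of a.

For the other rules, use (R2) to give the runs of the premises, or the copies, disjoint residuals. Give any new output a fresh colour, and any new input a permitted colour. This handles every rule except cut.

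For a cut we have runs (S; γ, a) and (T; δ, a′) with S∩T = ∅, where a and a′ have the same uncoloured tree. Fix an identification of their ports. Each port p is an output on one side, with colour oₚ, and an input on the other, with colour iₚ.

Consider the directed graph on S∪T with edges oₚ → iₚ. Every vertex has out-degree at most one, and the output colours of γ and δ have out-degree zero. A connected component with m vertices has at least m−1 edges, so it has at most one vertex of out-degree zero.

Recolour by collapsing each component to one colour. This makes a and a′ equal and keeps the outputs of γ, δ distinct. ∎

### Behaviour under the equations

The semantics ⟦–⟧ is not invariant under ≡, but it changes monotonically. Define

π ⊑ π′ if ‖π‖ = ‖π′‖ and ⟦π⟧ ⊆ ⟦π′⟧.

This preorder is preserved by every rule. The equivalence relation ≈ that it generates is therefore a congruence.

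**Lemma 4.** If π′ is obtained from π by a cut-elimination step, then π ⊑ π′.

*Proof.* Only the inclusion of runs needs checking.

The axiom step preserves runs by (R1). The steps ⊗/⅋, ⊕/&, 1/⊥ and cut/cut preserve runs directly from the table. When the cut is absorbed by a ⊤-rule or a void rule, both sides are empty.

Moving a cut above any other rule except promotion keeps the final residual. It can only enlarge the residual from which that rule chooses a colour.

In the remaining steps one premise is prom(σ), and the other ends in an exponential rule applied to a proof τ. Take a run of the cut, and let c be the head colour of the cut formula. By (R1), c belongs to the residual of the second premise.

*Weakening.* The reduct is τ followed by weakenings. There are no copies of σ, so all heads in its context have colour c. The weakenings can choose c.

*Dereliction.* The reduct is cut(σ,τ). There is exactly one copy of σ, so promotion has not changed its context. The reduct has the same run.

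*Contraction.* The reduct cuts τ twice against prom(σ) and then contracts the duplicated contexts. Divide the copies of σ according to the two contracted multisets. Give the two promotions the head colours of the contracted formulas. The total residual is unchanged, so the final contractions can restore the original context heads.

*Promotion.* The reduct is prom(cut(prom(σ),τ)). Distribute the copies of σ among the copies of τ that consume them. In copy l of τ, the cut formula has some head colour dₗ. Give that colour to the l-th inner promotion, and let the outer promotion choose the colours that prom(τ) chose. The total residual is unchanged. It remains to reproduce each head colour in the context of σ.

- If σ has copies, that colour came from one of them. The two nested promotions can select that copy.
- If σ has no copies but τ has some, that colour is c, which is some dₗ. The l-th inner promotion produces it and the outer one selects it.
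- If neither has copies, that colour is the one chosen for the principal formula of prom(τ). The outer promotion produces it. ∎

**Lemma 5.** If π ≡ π′, then π ≈ π′.

*Proof.* Lemma 4 handles (β).

For (κ), unary rules leave the residual unchanged and & takes a union of sets of runs. So a commutation preserves runs unless it moves ⊥, weak, der or contr across ⊗ or cut. In that case, placing the unary rule lower gives the larger set of runs.

For (ρ), associativity and commutativity preserve runs. Moving a structural rule out of a promotion enlarges the set of runs, by (R1). For the unit law, let rec(π) be obtained by weakening a second copy of a ?-formula and contracting the two copies. Its effect is to replace that formula's head colour by any colour of the residual. Hence π ⊑ rec(π).

For (η), a proof of ⊢ ⊤, Γ has no runs. A one-step expansion of a non-exponential axiom preserves runs. Finally, for the axiom on !A and its expansion e = prom(der(ax)), we have

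ax ⊑ rec(e) ⊒ e. ∎

Call a proof **reduced** if it is cut-free and all its axioms are on literals.

**Lemma 6.** For every π there is a reduced π′ with π ⊑ π′.

*Proof.* It suffices to eliminate a cut between cut-free proofs using the steps of Lemma 4, and then to expand axioms.

Use induction on the cut formula. For a non-exponential formula, commute the cut upwards until it disappears or a key step replaces it by cuts on smaller formulas.

For !B, first commute on the side of !B until the cut disappears or that premise is prom(σ). Then treat any number of cuts of prom(σ) against occurrences of ?B^⊥ in a cut-free proof τ, by a secondary induction on τ. Each possible last rule of τ either absorbs the cuts or lets them pass to its premises. A principal weakening or contraction changes their number. A principal dereliction also leaves a cut on B, which the main induction removes.

Finally, expand axioms as in Lemma 5, using rec(e) for exponential formulas. ∎

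## 5. The shape of injective proofs

We first record an elementary fact, which we will use for tensors.

**Lemma 7.** If a finite product of relations between nonempty sets is the graph of a bijection, then so is each factor.

*Proof.* The product is nonempty, so every factor is nonempty. Totality and surjectivity pass to each factor by projection. Functionality and injectivity pass to each factor by fixing an element of all the others. ∎

The next lemma is the one that separates 1 from ⊥.

**Lemma 8.** Let Γ consist of multiplicative formulas. Suppose some proof of ⊢ Γ has a run whose leaves have pairwise distinct colours. Then Γ is a single formula built from 1 and ⊗.

*Proof.* By Lemma 6 we may assume that the proof is reduced. Since it has a run, it uses only axioms and the rules 1, ⊥, ⊗ and ⅋. Every leaf that these rules introduce survives in the conclusion.

An axiom gives two leaves the same colour. A ⊥-rule repeats a colour introduced by an axiom or a 1-rule above it. So neither rule occurs.

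By induction, every sequent in the proof then has exactly one formula. Hence the ⅋-rule does not occur either. ∎

**Lemma 9.** Let π be a reduced proof of ⊢ ?C₁,…,?Cₖ, Γ. Call the total size of the multisets at ?C₁,…,?Cₖ the *load* of a run.

(a) If every run has load 0, there is a proof of ⊢ Γ whose runs are those of π with these k components deleted.

(b) Suppose every run has load 1, and each Cᵢ is a specified summand of a formula C, with repetitions allowed. Then there is a proof of ⊢ C, Γ whose runs are those of π with these k components replaced by their unique element, injected into |C|.

*Proof.* Prove both parts together by induction on π. Call the formulas ?Cᵢ *marked*. If π has no runs, use the void rule. Otherwise consider its last rule.

- *Axiom or 1.* There are no marked formulas, and (a) is trivial.
- *Structural rule on a marked formula.* Apply the induction hypothesis to the premise, which has one marked formula more or fewer.
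- *Dereliction on a marked formula.* We are in case (b). Apply (a) to the other marked formulas of the premise, and then apply ⊕-rules.
- *Promotion.* A run with no copies has load 0, so we are in case (a). Runs with one copy show that the premise always has load 0. Apply (a) and promote.
- *⊗.* Both premises have runs, and loads add. So the load is constant on each premise. Apply the induction hypothesis to both and reapply the rule.
- *Any other rule.* The premises satisfy the same load condition. Apply the induction hypothesis and reapply the rule.

The rules that we delete or insert do not change residuals. ∎

**Lemma 10.** Let A₁,…,Aₙ be prime and let B be normal. Let π be a reduced proof of ⊢ A₁^⊥,…,Aₙ^⊥, B such that

- ‖π‖ is the graph of a total injective function ∏‖Aᵢ‖ → ‖B‖, and
- π° is total on ∏|Aᵢ|°.

Then B has a summand B₁⊗…⊗Bₘ, where either all Bⱼ are prime or m = 1 and B₁ = 1, with the following properties.

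1. The proof π is obtained from subproofs πⱼ of ⊢ Γⱼ, Bⱼ using only ⊗- and ⊕-rules that build B, and structural rules on the formulas Aᵢ^⊥.
2. If Bⱼ is an atom X, the unit 1 or a !-formula, then πⱼ ends with an axiom, a 1-rule or a promotion, respectively.

*Proof.* Strip rules of the kinds listed in (1) from the bottom of π for as long as possible. This leaves subproofs πⱼ of ⊢ Γⱼ, Bⱼ, where the Bⱼ are subformulas of B and the Γⱼ consist of copies of the Aᵢ^⊥. Each Aᵢ^⊥ that is not a ?-formula occurs exactly once among the Γⱼ.

An element of ‖π‖, or of π°, arises by choosing an element independently for each πⱼ and adding the multisets at copies of the same ?-formula. In particular, every πⱼ has runs.

Suppose that Bⱼ is X or 1, or has main connective ⊗, ⊕ or !. We claim that the last rule of πⱼ introduces Bⱼ. By maximality of the stripping, Bⱼ is then not a ⊗- or ⊕-formula, and both assertions follow.

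Assume the claim fails. The last rule is not void, since πⱼ has runs. It is not structural, by maximality. It is not an axiom, which would introduce Bⱼ. It is not a 1-rule or a promotion, because its context contains Bⱼ, which is not a ?-formula.

Since the Aᵢ are prime, the rule is a ⊕-rule, a dereliction or a ⊗-rule on some Aᵢ^⊥. A ⊕-rule omits all points of the other summand, and a dereliction omits the empty multiset. Both contradict totality.

So the rule introduces Aᵢ^⊥ = C⊗D. One of its premises does not contain Bⱼ. Say it is σ, with conclusion ⊢ Γ′, C.

Varying the chosen element of ‖σ‖ does not change the resulting point of ‖B‖. By injectivity, it does not change the tuple in ∏‖Aᵢ‖ either. Totality now has two consequences.

- The formula C, and each formula of Γ′ that is not a ?-formula, has a singleton uncoloured web. These formulas are therefore multiplicative.
- The contribution of σ to each ?-formula is always empty. Indeed, it is constant, and the total multiset can be empty.

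Delete the ?-formulas of Γ′ by Lemma 9(a). Since π° is total, the resulting proof has a run with pairwise distinct leaf colours. By Lemma 8, C is built from 1 and ⊗. This contradicts the normality of C⊗D. ∎

## 6. Rigidity

A **matching** between A and B is a pair of proofs f : A → B and g : B → A such that

- ‖f‖ and ‖g‖ are mutually inverse bijections, and
- id ⊆ f°;g° and id ⊆ g°;f°.

**Proposition 11.** If (f,g) is a matching between normal formulas A and B, then A and B are AC-equal, and f° and g° are bijections.

*Proof.* Use induction on the total size of A and B. The statement is symmetric in the two formulas. It is also invariant under duality, since a proof A → B is a proof B^⊥ → A^⊥.

The relation f° is total. If f ⊑ f′, then (f′,g) is again a matching, and if f′° is a bijection then f° = f′°. So we may replace f and g by larger proofs.

For each summand A₁⊗…⊗Aₙ of A, cut f against the proof of ⊢ A₁^⊥,…,Aₙ^⊥, A built from axioms, ⊗-rules and ⊕-rules. By (R1), the result has exactly the runs of f over that summand. Enlarge it to a reduced proof by Lemma 6.

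We may thus assume that f is assembled by ⅋- and &-rules from reduced *branches*, one for each summand of A. Lemma 10 applies to every branch whose summand is not 1. We treat g in the same way.

### Case 1: A or B is a ⊕- or &-formula

We may assume that B is a ⊕-formula. Let (Aᵢ), i ∈ I, and (Bⱼ), j ∈ J, be the summands of A and B. Then |J| ≥ 2.

Each branch of f selects a single summand of B. For Aᵢ ≠ 1 this is Lemma 10. For Aᵢ = 1, the branch proves ⊢ ⊥, B, and only ⊥- and ⊕-rules can be used until a summand is reached.

Deleting the selecting ⊕-rules gives a function s : I → J and proofs fᵢ : Aᵢ → B_{s(i)}. Up to the injections, ⟦f⟧ is the union of the ⟦fᵢ⟧. Similarly, g gives t : J → I and proofs gⱼ : Bⱼ → A_{t(j)}.

The webs are nonempty and ‖f‖, ‖g‖ are inverse, so s and t are inverse. Each pair (fᵢ, g_{s(i)}) is then a matching of smaller total size. The induction hypothesis finishes this case.

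### Case 2: Case 1 does not apply, and A or B is a literal or a unit

We may assume that B is X or 1.

If A = 1, the only reduced proof of ⊢ ⊥, B with a run is a 1-rule followed by a ⊥-rule. So B = 1.

Otherwise Lemma 10 shows that the branch of f is an axiom or a 1-rule followed by structural rules. Any ?-formula in its conclusion would always carry the empty multiset, contradicting totality. So the branch is an axiom, and A = B = X.

In both situations f° is the identity, and so is g° by symmetry.

### Case 3: both main connectives are among ⊗, ⅋, !, ?

We may assume that B is a ⊗- or !-formula. Up to AC, write

A = (⊗_{i∈I} Aᵢ) ⊗ (⊗_{k∈K} !Cₖ), B = (⊗_{j∈J} Bⱼ) ⊗ (⊗_{l∈L} !Dₗ).

Here the Aᵢ and Bⱼ are primes that are not !-formulas, and empty groups of factors are omitted. Every Bⱼ is strictly smaller than B.

Lemma 10 decomposes the branch of f into proofs fⱼ of ⊢ Γⱼ, Bⱼ and promotions prom(uₗ) that introduce the !Dₗ. A formula Aᵢ^⊥ cannot occur in the context of a promotion. So it occurs in exactly one Γⱼ, say for j = s(i).

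Symmetrically, g gives proofs gᵢ, promotions that introduce the !Cₖ, and a function t : J → I.

Consider the free commutative monoids

M = ∏ₖ 𝓜(‖Cₖ‖) and N = ∏ₗ 𝓜(‖Dₗ‖).

The promotions of f jointly contribute a submonoid P ⊆ M×N. It is generated by the pairs (μ,[d]) for which (μ,d) belongs to some ‖uₗ‖. Here and below, multisets at copies of the same ?Cₖ^⊥ are added.

Thus ‖f‖ consists of the pairs

((a, μ + Σⱼ μⱼ), (b, ν))

such that (μ,ν) ∈ P and ((aᵢ)_{s(i)=j}, μⱼ, bⱼ) ∈ ‖fⱼ‖ for every j. The relation ‖g‖ has the same form, with a submonoid Q ⊆ N×M.

**Step 1: the fⱼ do not use the formulas ?Cₖ^⊥.**

First, (0,μ) ∈ Q implies μ = 0. Otherwise, adding (0,μ) to an element of ‖g‖ would contradict the functionality of ‖g‖.

Now choose an arbitrary element of each ‖fⱼ‖, together with (0,0) ∈ P. This gives ((a,μ),(b,0)) ∈ ‖f‖ with μ = Σⱼ μⱼ. Hence ((b,0),(a,μ)) ∈ ‖g‖. The description of ‖g‖ forces (0,μ) ∈ Q, so every μⱼ is 0.

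By Lemma 9(a) we may delete the formulas ?Cₖ^⊥ from every fⱼ. We then have

‖f‖ = ∏ⱼ ‖fⱼ‖ × P and f° = ∏ⱼ fⱼ° × P°,

where P° is the leaf-coloured version of P. The same holds for g. By Lemma 7, every factor of ‖f‖ and ‖g‖ is a bijection.

**Step 2: the Aᵢ are matched with the Bⱼ.**

Suppose that j is not in the image of s. Then fⱼ proves ⊢ Bⱼ, and ‖Bⱼ‖ is in bijection with an empty product. So Bⱼ is multiplicative. Since f° is surjective, fⱼ has a run with distinct leaf colours. By Lemma 8 this contradicts the primality of Bⱼ.

So s is surjective, and likewise t. As I and J are finite, both maps are bijections.

Fix i, put j = s(i) and i′ = t(j), and suppose that i′ ≠ i. Coordinates i and i′ can be chosen independently, so id ⊆ f°;g° implies

fⱼ° ; g_{i′}° = |Aᵢ|° × |A_{i′}|°.

Thus ‖fⱼ‖;‖g_{i′}‖ is both a full relation and a composite of bijections. So Aᵢ, Bⱼ and A_{i′} have singleton uncoloured webs, and are multiplicative.

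Points of Bⱼ then have no heads, so cut(fⱼ,g_{i′})° = fⱼ°;g_{i′}°. This cut therefore has a run with distinct leaf colours. Its conclusion has two formulas, contradicting Lemma 8.

Hence t = s⁻¹. By projection, each (f_{s(i)}, gᵢ) is a matching. By induction, Aᵢ and B_{s(i)} are AC-equal, and all the fⱼ° and gᵢ° are bijections.

**Step 3: the Cₖ are matched with the Dₗ.**

The relation P is both a submonoid and a bijection. It is therefore a monoid isomorphism M → N, with inverse Q. In particular, K is empty exactly when L is empty, and in that case we are done.

Otherwise put C = &ₖ Cₖ and D = &ₗ Dₗ. These formulas are normal, and smaller than A and B respectively.

An isomorphism of free commutative monoids restricts to a bijection of their generators. So every run of every uₗ has load 1 on its context. Lemma 9(b), followed by &-rules, gives a proof u : C → D such that P and P° are the elementwise extensions of ‖u‖ and u° to multisets. Symmetrically, we obtain v : D → C.

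Restricting to singleton multisets shows that (u,v) is a matching. By induction, C and D are AC-equal, and u° and v° are bijections. Hence P° and Q° are bijections.

By normality, no Cₖ or Dₗ is a &-formula. So the AC-equality of C and D pairs off the Cₖ with AC-equal Dₗ.

Together with Step 2, this shows that A and B are AC-equal and that f° and g° are bijections. ∎

## 7. Completeness

Fix a normal formula A. Let 𝓘 be the set of proofs π : A → A with ‖π‖ = id and π° = id. It contains the axiom on A.

**Claim.** The set 𝓘 is closed under ≈.

*Proof.* Let π ∈ 𝓘.

Suppose π ⊑ π′. Then π′ and the axiom on A form a matching. By Proposition 11, π′° is a bijection. It contains the identity, so it is the identity.

Suppose π′ ⊑ π. Then π′° ⊆ id. Given a ∈ ‖A‖, Lemma 3 provides a run of π′ over (a,a) with distinct output colours. Its image in π′° has the form (x,x).

Each leaf of x is an output in exactly one of these two occurrences. So the leaves of x have distinct colours. Every leaf colouring of a is therefore a recolouring of x, and (R2) gives π′° = id. ∎

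Now let f and g be mutually inverse modulo ≡, between normal formulas. By Lemma 5 and the Claim, both cut(f,g)° and cut(g,f)° are identities. So (f,g) is a matching, and Proposition 11 gives:

> **(∗)** Normal formulas that are isomorphic in LL∅ are AC-equal.

**Proof of Theorem B.** The theory **E⁻** is sound. Conversely, suppose A ≅ B. Their normal forms from Lemma 1 are isomorphic in linear logic, hence in LL∅. By (∗) they are AC-equal, so **E⁻** proves A = B.

Normal forms are computable and AC-equality is decidable. On MELL formulas, Lemma 1 uses only commutativity and the unit laws. ∎

**Proof of Theorem C.** In LL∅ there are proofs 0 → ⊤ and ⊤ → 0. Both composites prove ⊢ ⊤, 0, so they are identities by (η). Hence **E** + (0 = ⊤) is sound.

This theory proves

A⊗0 = A⅋0 = 0, A⊕0 = A&0 = A, !0 = 1, ?0 = ⊥.

Together with Lemma 1, it makes every formula equal to 0 or to a normal formula. A normal formula has a nonempty web, so it is not isomorphic to 0. The remaining case is (∗). ∎

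**Corollary 12.** For intuitionistic formulas built from atoms, 1, ⊗, ⊸, ⊕, & and !, the following are equivalent.

1. They are isomorphic in intuitionistic linear logic.
2. They are isomorphic in classical linear logic.
3. They are equal by associativity and commutativity of ⊗, ⊕ and &, the three equations written out in (E2), and the equations
   - 1 ⊸ A = A,
   - (A⊗B) ⊸ C = A ⊸ (B ⊸ C),
   - A ⊸ (B&C) = (A ⊸ B) & (A ⊸ C),
   - (A⊕B) ⊸ C = (A ⊸ C) & (B ⊸ C).

*Proof.* The implications 3 ⇒ 1 ⇒ 2 are standard.

For 2 ⇒ 3, extend the recursion of Lemma 1 to implications. Split an implication over the summands of its antecedent and the &-components of its consequent. Then delete antecedents equal to 1 and uncurry.

Every remaining implication has the form (A₁⊗…⊗Aₙ) ⊸ B, where the Aᵢ are prime and B is neither an implication nor a &-formula. Its classical reading A₁^⊥⅋…⅋Aₙ^⊥⅋B is normal. By (∗), the classical readings of the two normalized formulas are AC-equal.

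Evaluate formulas as Booleans, making all atoms true and ignoring exponentials. Every intuitionistic formula under consideration is true, and its dual is false. AC-equality preserves this value, so it matches consequents with consequents and antecedent factors with antecedent factors. By induction, the two normalized intuitionistic formulas are AC-equal. ∎
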